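\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\B{\mathcal B}
\def\L{\mathcal L}
\def\MM{\mathfrak M}
\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\loc{{\rm loc}}
\def\qed{\hfill$\square$}
\def\head#1{\par\medskip\noindent{\sc #1:}\quad}
\def\step#1{\par\medskip\noindent\underline{\sc Step #1:}\quad}

\begin{document}

\title{\bf Separation and its failure for the anisotropic Landau--de Gennes energy with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study three-dimensional minimizers of the Landau--de Gennes energy with the singular potential of Ball and Majumdar. For one elastic constant, their eigenvalues stay away from the limiting value $-1/3$. Ball asked whether this persists for anisotropic elastic energies. We show that in general it does not. For an open set of coercive four-constant energies and smooth physical boundary data, every minimizer in a small ball has an interior point defect at which it is discontinuous and its smallest eigenvalue reaches $-1/3$. This happens however fast the potential blows up. For three elastic constants in an explicit range, we prove that interior separation does hold. Both results rest on pointwise domination inequalities.
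\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary $\Gamma$, and let $\mathbb S_0$ be the space of symmetric traceless $3\times3$ matrices. We consider the problem of minimizing
\begin{align}
&J(Q)=\int_\Omega\bigl(W(Q,\nabla Q)+\psi(Q)-\kappa|Q|^2\bigr)\,dx,\label{J}\\
&W=L_1Q_{ij,k}Q_{ij,k}+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}+L_4Q_{lk}Q_{ij,l}Q_{ij,k},\label{W}
\end{align}
among all $Q\in H^1(\Omega;\mathbb S_0)$ with a prescribed trace on $\Gamma$. Here $L_1,\dots,L_4$ are elastic constants, and $\psi$ is a convex potential that is finite only on the set of physical states
\[
\mathcal Q=\{Q\in\mathbb S_0:\ \lambda_{\min}(Q)>-1/3\}.
\]

The functional \eqref{J} describes a nematic liquid crystal, and $Q+I/3$ is the second moment of the distribution of molecular orientations. The main example of a potential, due to Katriel, Kventsel, Luckhurst and Sluckin \cite{KKLS} and to Ball and Majumdar \cite{BM}, is
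\begin{equation}\label{BM}
\psi(Q)=\inf\Bigl\{\int_{S^2}\varrho\ln(4\pi\varrho):\ \varrho\ge0,\ \ \int_{S^2}\varrho\,\omega\otimes\omega\,d\omega=Q+I/3\Bigr\}.
\end{equation}
It is the tensor analogue of the logarithmic potential of phase field theory. The cubic term in \eqref{W} is needed to make the splay and bend constants differ. With a polynomial potential it makes the energy unbounded from below, and this was a principal reason for introducing \eqref{BM}, see \cite{BM}.

Finite energy only gives $Q\in\mathcal Q$ almost everywhere. One would like to have the \emph{separation property}, also called strict physicality: $\lambda_{\min}(Q)\ge-1/3+\delta$ for some $\delta>0$, at least locally. For $L_2=L_3=L_4=0$, Ball and Majumdar obtained it from a maximum principle. Its extension to three or more elastic constants was raised as an open problem by Ball, see \cite{Ball1,Ball2}.

Let us recall what is known. Evans, Kneuss and Tran \cite{EKT} proved partial regularity. Bauman and Phillips \cite{BP} proved continuity in planar domains, and separation in some planar cases. In three dimensions and for $L_4=0$, Geng and Tong \cite{GT} showed that the contact set is empty if $\psi$ blows up like a sufficiently high power, and they bounded its dimension for \eqref{BM}. The gradient flow is studied in \cite{LLX}. As far as we know, for \eqref{BM} in three dimensions neither a proof of separation nor a counterexample was available for any anisotropic energy.

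We answer the general question in the negative. Theorem~2.3 exhibits coercive energies \eqref{W} and smooth physical boundary data for which every minimizer touches $\partial\mathcal Q$ at an interior point. Theorem~2.1 gives a positive answer in the interior when $L_4=0$ and $-4/5\le(L_2+L_3)/L_1\le9/10$. The case $L_4=0$ outside this range is not decided here.

A related proof of separation was given by Colli, Gilardi and Sprekels \cite{CGS} for a phase field system with dynamic boundary condition. They first bound the reaction $\xi$ of the constraint, using test functions that have the right sign against the monotone graph. A pointwise domination inequality, going back to \cite{CC}, controls the term that couples two different structures, in their case bulk and surface. Separation is then read off from the bound for $\xi$. Their test functions, odd powers of the graph, lose their sign for an anisotropic operator. In Section~3 we also estimate $\xi$, but use a linear test field whose isotropic part dominates the rest.

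In Section~4 a domination inequality works in the opposite direction. The bulk elastic density dominates a surface term (a null Lagrangian), with equality only for constants and for hedgehogs with values in $\partial\mathcal Q$. This inequality extends the one used by Lin \cite{Lin} for the map $x/|x|$. We then show that such a hedgehog survives at all small scales. For harmonic maps, persistence of singularities is due to Hardt and Lin \cite{HL}. Our compactness arguments are of the type used in \cite{HKL}.

Section~2 contains the assumptions and the statements. Theorem~2.1 is proved in Section~3 and Theorem~2.3 in Section~4.

We sum over repeated indices and write $A:B=A_{ij}B_{ij}$ and $\hat x=x/|x|$. The traceless part of $A$ is $A^0$, and $B_r$ is the ball of radius $r$ centred at $0$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We repeatedly use that, for symmetric matrix fields $A\in H^1$, the integral of
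\begin{equation}\label{null}
N(\nabla A)=A_{ij,j}A_{ik,k}-A_{ij,k}A_{ik,j}
\end{equation}
over a smooth bounded domain depends only on the trace of $A$.

\section{General assumptions and main results}

A \emph{minimizer} is a map $Q\in H^1(\Omega;\mathbb S_0)$ of finite energy that minimizes $J$ among the maps with the same trace. For the potential, we use the following assumptions.

\noindent{\bf (A1)}\quad $\kappa\ge0$, and $\psi:\mathbb S_0\to[0,+\infty]$ is convex, lower semicontinuous, and finite exactly on $\mathcal Q$.

\noindent{\bf (A2)}\quad $\psi\in C^\infty(\mathcal Q)$, and $(\lambda_{\min}(Q)+1/3)(1+|\nabla\psi(Q)|)\ge c>0$ on $\mathcal Q$.

\noindent For the elastic constants, we consider two regimes.

\noindent{\bf (A3)}\quad $L_4=0$, $L_1>0$, and $\ell:=(L_2+L_3)/L_1\in[-4/5,\,9/10]$.

\noindent{\bf (A4)}\quad $L_4>0$, $L_2+L_3<0$, and $0<L_1-\frac13L_4+\frac23(L_2+L_3)<\epsilon_0L_4$.

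\noindent Here $\epsilon_0>0$ is the absolute constant of Lemma~4.1. In both regimes, $W$ plus a suitable multiple of \eqref{null} is a uniformly positive quadratic form in $\nabla Q$ for $Q\in\overline{\mathcal Q}$, see \eqref{WW}. Minimizers therefore exist by the direct method.

\head{Theorem 2.1} {\em Under {\bf (A1)}--{\bf (A3)}, every minimizer belongs to $C^\infty(\Omega;\mathcal Q)$. In particular, $\lambda_{\min}(Q)$ is bounded away from $-1/3$ on each compact subset of $\Omega$.}

\head{Remark 2.2} The potential \eqref{BM} satisfies {\bf (A1)} and is smooth on $\mathcal Q$. The optimal density is proportional to $\exp(\omega\cdot\xi\omega)$, where $\xi=\nabla\psi(Q)$ commutes with $Q$ (see \cite{BM,Ball2}). Let $\mathbf e$ be a common unit eigenvector and $\lambda$ the corresponding eigenvalue of $Q+I/3$. Integrating $\varrho\,\Delta_{S^2}(\omega\cdot\mathbf e)^2$ by parts gives $2-6\lambda\le8|\xi|\lambda$, so {\bf (A2)} holds. Two-sided bounds can be found in \cite{LXZ}.

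Our main result involves the hedgehog $Q^*(x)=\hat x\otimes\hat x-I/3$, whose values lie in $\partial\mathcal Q$.

\head{Theorem 2.3} {\em Under {\bf (A1)} and {\bf (A4)}, there is $\eta_0>0$ with the following property. Let $Q_\Gamma\in C^1(S^2;\mathcal Q)$ satisfy $\|Q_\Gamma-Q^*\|_{C^1(S^2)}\le\eta_0$. If $R>0$ is sufficiently small, then for every minimizer $Q$ in $\Omega=B_R$ with trace $Q_\Gamma(\hat x)$ there is a point $x_*\in B_R$ such that
\begin{equation}\label{tangent}
Q(x_*+r\,\cdot)\to Q^*\quad\text{in }H^1_\loc(\R^3)\quad\text{as }r\searrow0.
\end{equation}
In particular, $Q$ is discontinuous at $x_*$, and the essential infimum of $\lambda_{\min}(Q)$ over every neighbourhood of $x_*$ is $-1/3$.}

\head{Remark 2.4} An example is $Q_\Gamma=sQ^*$ with $s<1$ close to $1$, and
\[
L_1=\tfrac43+\epsilon,\quad L_2=-\tfrac12,\quad L_3=-1,\quad L_4=1,\qquad 0<\epsilon<\epsilon_0.
\]
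For these constants, $W\ge\epsilon|\nabla Q|^2$ pointwise on $\overline{\mathcal Q}$. The mechanism can be seen on radial fields $s(|x|)Q^*$. Up to a null Lagrangian, their elastic density contains the term $4s^2(\epsilon+(1-s)/3)/|x|^2$, which decreases at $s=1$ when $\epsilon$ is small. Near a defect this term beats any potential. The proof below makes no symmetry assumption on the minimizer.

\section{Domination and separation}

\head{Proof of Theorem 2.1} We put $M=Q+I/3$ and $\L Q=-\Delta Q-\ell\,\bigl((\nabla\dv Q)^{\rm sym}\bigr)^0$.

\step1 We first derive the Euler--Lagrange equation (cf.\ \cite{EKT,GT}). Fix a ball $B$ with $\overline B\subset\Omega$. By convexity, $Q$ is the unique minimizer in $Q+H^1_0(B)$ of
\[
Q'\mapsto\int_B\bigl(W(\nabla Q')+\psi(Q')-2\kappa\,Q:Q'\bigr).
\]
Replace $\psi$ by its Moreau--Yosida regularization $\psi_\lambda$. The minimizers $Q_\lambda$ converge weakly in $H^1(B)$ to $Q$ and solve $2L_1\L Q_\lambda+\nabla\psi_\lambda(Q_\lambda)=2\kappa Q$. Since $\nabla\psi_\lambda$ is monotone, difference quotients bound $Q_\lambda$ in $H^2_\loc$. Hence $\nabla\psi_\lambda(Q_\lambda)$ is bounded in $L^2_\loc$. By maximal monotonicity, we obtain in the limit
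\begin{equation}\label{EL}
Q\in H^2_\loc(\Omega)\subset C^0(\Omega),\qquad 2L_1\L Q+\xi=2\kappa Q,\qquad \xi=\nabla\psi(Q)\in L^2_\loc(\Omega).
\end{equation}
It suffices to show that $Q(x)\in\mathcal Q$ at every point, since smoothness then follows by elliptic bootstrapping.

Suppose, after a translation, that $M_0=M(0)$ has a nontrivial kernel. Let $P$ be the orthogonal projection onto this kernel. By {\bf (A2)}, $|\xi(x)|\to\infty$ as $x\to0$. We also have $\xi:(Q'-Q)\le\psi(Q')$ for all $Q'\in\mathcal Q$. Thus every cluster point $\bar\xi$ of $\xi/|\xi|$ as $x\to0$ satisfies $\bar\xi:(Q'-Q(0))\le0$ for all $Q'\in\mathcal Q$. With $\Lambda=\lambda_{\max}(\bar\xi)I-\bar\xi$, this means that
\begin{equation}\label{normal}
-\bar\xi=\Lambda^0,\qquad \Lambda\ge0,\qquad \Lambda M_0=0.
\end{equation}

\step2 We construct the test field. For $\omega\in S^2$, let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections of $\mathbb S_0$ onto
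\[
\R(\omega\otimes\omega)^0,\qquad\{\omega\otimes\tau+\tau\otimes\omega:\tau\perp\omega\},\qquad\{A:A\omega=0\}.
\]
We write $[c_0,c_1,c_2]=\sum c_i\Pi_i$. The symbol of $\L$ at $\omega$ is ${\rm Id}+\ell[\frac23,\frac12,0]$. Its inverse is $g=[a,b,1]$, with $a=3/(3+2\ell)$ and $b=2/(2+\ell)$.

The decomposition of $g$ into spherical harmonics of degrees $0,2,4$ is
\[
g_0=\frac{a+2b+2}5[1,1,1],\qquad g_2=\frac{a+b-2}7[2,1,-2],\qquad g_4=\frac{3a-4b+1}{35}[6,-4,1].
\]
Indeed, the $O(3)$-equivariant maps $[c_0,c_1,c_2]$ form a three-dimensional space of even polynomials of degree at most $4$, which is preserved by the projections onto spherical harmonics. Moreover, $[2,1,-2]$ is quadratic with mean zero, and $[6,-4,1]$ is orthogonal to it and to the identity.

The fundamental solution of $\L$ is $G(y)=(8\pi^2)^{-1}\int_{S^2}g(\omega)\,\delta_0(\omega\cdot y)\,d\omega$ (see \cite{John}). Its mean $G_R(y)$ over the sphere $\partial B_R(y)$ is obtained by replacing the Dirac mass $\delta_0$ with $(2R)^{-1}1_{(-R,R)}$. By the Funk--Hecke formula,
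\[
G(y)-G_R(y)=\frac1{4\pi|y|}\sum_{l=0,2,4}k_l(R/|y|)\,g_l(\hat y),\qquad k_l(u)=\mathsf P_l(0)-\frac1u\int_0^{\min\{1,u\}}\mathsf P_l,
\]
where $\mathsf P_l$ are the Legendre polynomials. Explicitly,
\[
(k_0,k_2,k_4)=\begin{cases}(0,\ -u^2/2,\ (10u^2-7u^4)/8)&\text{for }u\le1,\\ (1-1/u,\ -1/2,\ 3/8)&\text{for }u\ge1.\end{cases}
\]
For $\delta>0$, we define
\[
\Xi_\delta=\int_\delta^\infty R^{-2}(G-G_R)P^0\,dR=\Theta_\delta\,(g_0+m_2g_2+m_4g_4)P^0 .
\]
Here $0<\Theta_\delta\le(8\pi|y|^2)^{-1}$, with equality for $|y|\ge\delta$. With $v=\delta/|y|$, integration gives
\[
(m_2,m_4)=\bigl(v-2,\ \tfrac83-\tfrac52v+\tfrac7{12}v^3\bigr)\ \text{ for }v\le1,\qquad
(m_2,m_4)=\frac{(-1,\,3/4)}{2-1/v}\ \text{ for }v\ge1.
\]
In both cases,
\[
-\tfrac34m_2\le m_4\le-\tfrac43m_2\quad\text{and}\quad m_4\ge-\tfrac73-\tfrac52m_2.
\]
So $(m_2,m_4)$ lies in the triangle with vertices $(0,0)$, $(-\frac43,1)$ and $(-2,\frac83)$.

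\step3 We show that the isotropic part $g_0$ dominates, in the sense that
\begin{equation}\label{dom}
\Xi_\delta:\Lambda\ge c\,\Theta_\delta\tr\Lambda\qquad\text{whenever }\Lambda\ge0\text{ and }\Lambda M_0=0,
\end{equation}
with $c>0$ independent of $\delta$ and $y$. Write $g_0+m_2g_2+m_4g_4=[c_0,c_1,c_2]$. We claim that the three numbers
\begin{equation}\label{three}
c_0,\qquad 3c_2-c_0,\qquad 12c_1-3c_2-c_0
\end{equation}
are positive on the closed triangle. They are affine in $(m_2,m_4)$, so it suffices to check the vertices. At $(0,0)$ we have $c_0=c_1=c_2>0$. At the other two vertices, the numbers \eqref{three} are
\begin{align*}
(-\tfrac43,1):&\qquad \tfrac13(a-2b+4),\quad\tfrac13(5a+8b-7),\quad\tfrac13(23+20b-19a),\\
(-2,\tfrac83):&\qquad a-2b+2,\quad 2(a+2b-2),\quad 8(1-2a+2b).
\end{align*}
Under {\bf (A3)} we have $a+2b>2$, $a-b<1/2$ and $2b<a+2$. These imply that all six numbers are positive. In particular, all $c_i$ are positive.

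If $P=\mathbf e\otimes\mathbf e$, then $\Lambda$ is a multiple of $P$, and \eqref{dom} follows from $P^0:[c_0,c_1,c_2]P^0\ge\frac23\min c_i$.

If $P=I-\mathbf e\otimes\mathbf e$, put $s=1-(\hat y\cdot\mathbf e)^2$. The compression of $[c_0,c_1,c_2]P^0$ to $\mathbf e^\perp$ is diagonal in the azimuthal and radial directions, with entries
\[
\frac{1-s}3\,c_0+\frac s6\,(3c_2-c_0)\qquad\text{and}\qquad\frac{(1-2s)^2}3\,c_0+\frac{s(1-s)}6\,(12c_1-3c_2-c_0).
\]
Both are bounded below by a positive constant, and \eqref{dom} follows again.

\step4 We now estimate $\xi$. By \eqref{normal}, \eqref{dom} and $|\Xi_\delta|\le C\Theta_\delta$, there is $\rho>0$, independent of $\delta$, such that $\overline B_{2\rho}\subset\Omega$ and
\[
-\,\Xi_\delta:\xi\ge c\,\Theta_\delta|\xi|\quad\text{a.e.\ in }B_\rho.
\]
Take $\zeta\in C_c^\infty(B_{2\rho})$ with $\zeta\ge0$ and $\zeta=1$ on $B_\rho$. The field $\widetilde Q=\zeta(Q-Q(0))$ belongs to $H^2(\R^3)$, vanishes at $0$, and satisfies $P^0:\widetilde Q=\zeta\,P:M\ge0$. By the definition of $\Xi_\delta$,
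\[
\int_{\R^3}\Xi_\delta:\L\widetilde Q+\frac1{4\pi}\int_{|x|>\delta}\frac{\zeta\,P:M}{|x|^4}=0.
\]
We insert \eqref{EL} in $B_\rho$. The term containing $\kappa$ and the part of the first integral outside $B_\rho$ are bounded uniformly in $\delta$. Letting $\delta\searrow0$, we find
\[
\int_{B_\rho}\frac{1+|\xi|}{|x|^2}+\int_{B_\rho}\frac{P:M}{|x|^4}<\infty.
\]
But $P:M\ge\lambda_{\min}(M)$, so $(1+|\xi|)\,P:M\ge c$ by {\bf (A2)}. The Cauchy--Schwarz inequality then gives $\int_{B_\rho}|x|^{-3}<\infty$, which is false. \qed

\section{Loss of separation}

We work with $M=Q+I/3$ and regard $\psi$ as a function of $M$. We set
\[
\K=\{M=M^{\rm T}\ge0:\tr M=1\},\qquad\P=\{n\otimes n:|n|=1\},\qquad d=1-\lambda_{\max}(M),
\]
as well as $n_a=(x-a)/|x-a|$ and $H_a=n_a\otimes n_a$. A value of $\nabla M$ is denoted by $p=(p_1,p_2,p_3)$, with entries $p_{ij,k}$.

Up to a constant multiple of \eqref{null}, $W$ equals
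\begin{equation}\label{WW}
\bigl(L_1-\tfrac13L_4+\tfrac23(L_2+L_3)\bigr)|p|^2-\tfrac23(L_2+L_3)\,T(p)+L_4M_{lk}\,p_l:p_k,
\end{equation}
where
\[
T(p)=|p|^2-p_{ij,k}p_{ik,j}-\tfrac12p_{ij,j}p_{ik,k}\ge0
\]
is the squared norm of the symmetric part of ${\rm curl}\,M$. Under {\bf (A4)}, we divide by $L_4$ and obtain the density
\[
\W(M,p)=\epsilon|p|^2+\alpha T(p)+M_{lk}\,p_l:p_k\asymp|p|^2,\qquad 0<\epsilon<\epsilon_0,\quad\alpha>0.
\]

Fix a smooth function $f$ with $f=0$ on $(-\infty,\frac12]$ and $f=1$ on $[\frac23,\infty)$, and let $F(M)=f(M)$ in the sense of functional calculus. If $d\le1/3$, then $F(M)=n\otimes n$, where $n$ is the leading eigenvector of $M$. We define
\[
\D(M,p)=\W(M,p)-2\epsilon N\bigl(F'(M)p\bigr),\qquad D(M;U)=\int_U\D(M,\nabla M).
\]
By \eqref{null}, the integrals of $\W$ and $\D$ over a ball differ by a quantity that depends only on the trace. Finally, for $\Pi=I-n\otimes n$, let $\mathcal H_n$ be the line of all $p$ of the form $p_{ij,k}=\sigma(\Pi_{ik}n_j+n_i\Pi_{jk})$ with $\sigma\in\R$. It contains the gradients of hedgehogs.

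We need five lemmas. The first one is the domination inequality.

\head{Lemma 4.1} {\em There is an absolute constant $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, $\alpha>0$ and $M\in\K$,
\[
\D\asymp|p|^2\quad\text{if }d\ge1/3,\qquad\D\asymp\dist^2(p,\mathcal H_n)+d|p|^2\quad\text{if }d\le1/3.
\]}

\head{Proof} Use an eigenframe of $M$ with eigenvalues $\lambda_1\le\lambda_2\le\lambda_3=1-d$. The cubic term is
\[
X=\sum_k\lambda_k|p_k|^2\ge\tfrac d2|p_2|^2+\tfrac13|p_3|^2.
\]
After cancellation, each term of \eqref{null} is a product of derivatives in two different directions. If $d\ge1/3$, then
\[
2|N(F'(M)p)|\le C|p|(|p_2|+|p_3|)\le\tfrac12|p|^2+CX,
\]
which gives the first claim for small $\epsilon$.

Let $d\le1/3$. Let $Y=(p_{i3,k})_{i,k\le2}$ have columns $Y_1,Y_2$, and let $p'$ collect the entries of $p$ not determined by $Y$. We have $\partial_kn_i=p_{i3,k}/(\lambda_3-\lambda_i)$ for $i=1,2$, and $N(\nabla(n\otimes n))=(\dv n)^2-\tr(\nabla n)^2$. Therefore,
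\[
N(F'(M)p)=\frac{2\det Y}{(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)}=2\det Y+O(d|Y_1||Y_2|).
\]
With a suitable rotation $\mathsf J$ by a right angle,
\[
Z:=|p|^2-4\det Y=2|Y_1-\mathsf JY_2|^2+|p'|^2 .
\]
Thus $|Y_1|\le|Y_2|+\sqrt Z$. It follows that $d|p|^2\le C(X+Z)$, and that the error term in $2N(F'(M)p)$ is at most $\frac12Z+CX$. The constants here are absolute. So, for small $\epsilon$,
\[
\D\ge\tfrac\epsilon2Z+\tfrac12X+\alpha T.
\]
The form $Z$ vanishes exactly when $p'=0$ and $Y=\sigma I+\tau\mathsf J$, and then $T=6\tau^2$. Hence $Z+T$ has kernel $\mathcal H_n$, which gives the lower bound. The upper bound holds because $\D(n\otimes n,\cdot)$ is a nonnegative quadratic form vanishing on $\mathcal H_n$, and $|M-n\otimes n|\le2d$. \qed

We record two consequences. Where $d\le1/3$, write $M=n\otimes n+\nu$, so that $|\nu|\le2d$, and put
\[
\B(n)=\nabla n-\tfrac12(\dv n)\Pi .
\]
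Note that $\B(n_a)=0$. In the eigenframe, $\nabla(n\otimes n)$ consists of the entries $p_{i3,k}=p_{3i,k}$ with $i=1,2$, and $\nabla\nu$ consists of the other entries, both up to $O(d|p|)$. Hence,
\begin{equation}\label{equiv}
\D(M,\nabla M)\asymp|\B(n)|^2+|\nabla\nu|^2+d|\nabla n|^2.
\end{equation}
For maps with values in $\P$, a direct computation gives
\begin{equation}\label{frank}
\D=A|\B n|^2+3\alpha|(\B\Pi)^{\rm skew}|^2+(\alpha+4\epsilon)|(\B\Pi)^{\rm sym}|^2,\qquad A=2+2\epsilon+\alpha/2,
\end{equation}
where $\B n$ and $\B\Pi$ are products with the matrix $\B=\B(n)$.

\head{Lemma 4.2} {\em Let $U$ be a ball or $\R^3$. If $M\in H^1_\loc(U;\K)$ and $D(M;U)=0$, then $M$ is constant or $M=H_a$ for some $a\in\R^3$.}

\head{Proof} By Lemma~4.1, at almost every point either $\nabla M=0$, or $M\in\P$ and $\nabla M\in\mathcal H_n$. Thus $M^2-M$ has zero gradient. If this constant matrix is nonzero, then $\nabla M=0$ almost everywhere.

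Otherwise, $M$ takes its values in $\P$. For such maps $|\nabla M|^2-2N(\nabla M)=Z\ge0$, and equality holds for our map. So $M$ locally minimizes the Dirichlet integral among maps into $\P$. By \cite{SU}, such a minimizer in three dimensions is smooth outside a discrete set.

On the regular set, which is connected, we have $\nabla n=\sigma\Pi$ for a local choice of $n$. The symmetry of second derivatives gives $\nabla\sigma=-\sigma^2n$. Hence either $\sigma\equiv0$, or $\sigma$ never vanishes and $x-n/\sigma$ is a constant $a$. \qed

For $\delta\ge0$, let $\MM_\delta$ be the set of maps $M\in H^1_\loc(B_1;\K)$ that, in every ball $B_s$ with $s<1$, have finite energy and minimize
\[
\int_{B_s}\bigl(\W(M,\nabla M)+\delta(\psi(M)-\kappa|M^0|^2)\bigr)
\]
among $\K$-valued maps with the same trace. For $\delta=0$, the potential is omitted. If $M\in\MM_\delta$ and $B_r(a)\subset B_1$, then $M(a+r\,\cdot)\in\MM_{\delta r^2}$, and $D$ scales like $r$.

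\head{Lemma 4.3} {\em If $M_k\in\MM_{\delta_k}$ and $\delta_k\to0$, then a subsequence converges strongly in $H^1_\loc(B_1)$ to an element of $\MM_0$.}

\head{Proof} Let $\zeta$ be a cutoff function between $B_s$ and $B_t$, and compare $M_k$ with $(1-\zeta)M_k+\zeta I/3$. Convexity of $\psi$ gives
\[
\int_{B_s}|\nabla M_k|^2\le C\int_{B_t\setminus B_s}|\nabla M_k|^2+\frac C{(t-s)^2}.
\]
Hole filling and the iteration lemma \cite[Lemma~6.1]{Giusti} bound $M_k$ in $H^1_\loc$. Along a subsequence, $M_k\to M$ weakly, and $|\nabla M_k|^2dx$ converges locally to a measure $\lambda$.

Take $s$ with $\lambda(\partial B_s)=0$ and a $\K$-valued map $M'\in H^1_\loc$ equal to $M$ outside $B_s$. For $t\in(0,1)$, the potential $\psi$ is bounded on the values of $M'_t=(1-t)M'+tI/3$. Compare $M_k$ with $\zeta M'_t+(1-\zeta)M_k$, where $\zeta$ is a cutoff function between $B_s$ and $B_{s+h}$. We obtain
\[
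\limsup_k\int_{B_s}\W(M_k,\nabla M_k)\le\int_{B_s}\W(M'_t,\nabla M'_t)+C\lambda(\overline B_{s+h}\setminus B_s)+C\frac{t^2}{h^2}.
\]
Let $t\to0$ and then $h\to0$. By lower semicontinuity, $M\in\MM_0$. The choice $M'=M$ gives convergence of the energies. Since $\W$ is a uniformly positive quadratic form with bounded continuous coefficients, the convergence is strong. \qed

\head{Lemma 4.4} {\em If $M_k\in\MM_0$ and $M_k\to H_a$ in $H^1_\loc(B_1)$, then the convergence is locally uniform in $B_1\setminus\{a\}$.}

\head{Proof} We claim that there are $\vartheta\in(0,1)$ and $\eta_1>0$ such that, for $M\in\MM_0$,
\begin{equation}\label{small}
\int_{B_1}|\nabla M|^2\le\eta_1\quad\Longrightarrow\quad\int_{B_\vartheta}|\nabla M|^2\le\vartheta^{3/2}\int_{B_1}|\nabla M|^2.
\end{equation}
After rescaling, the smallness condition holds for $M_k$ on small balls away from $a$ when $k$ is large. Iterating \eqref{small} and using Morrey's lemma, we then get uniform $C^{1/4}$ bounds, and the assertion follows.

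To prove \eqref{small}, consider any sequence $\widetilde M_k\in\MM_0$ with $0<E_k=\int_{B_1}|\nabla\widetilde M_k|^2\to0$, and with mean values $\overline M_k\to\overline M$. The maps $V_k=(\widetilde M_k-\overline M_k)/\sqrt{E_k}$ take values in closed convex sets $\K_k\ni0$. Along a subsequence, these sets converge locally to a closed convex set $\K_\infty$, and $V_k$ converges weakly in $H^1(B_1)$ to a $\K_\infty$-valued map $V$.

If $V'\in H^1$ has values in $\K_\infty$, then its projections onto $\K_k$ converge to $V'$ strongly in $H^1$. Indeed, they converge in $L^2$, and their gradients are bounded in modulus by $|\nabla V'|$. We use them in place of $M'_t$ in the preceding proof. This shows that $V_k\to V$ strongly in $H^1_\loc$, and that $V$ locally minimizes $\int\W(\overline M,\nabla V)$ among $\K_\infty$-valued maps.

The latter problem is convex and has constant coefficients. Second difference quotients with a cutoff are admissible variations, and they give $\|V\|_{H^2(B_{1/2})}\le C$. Hence $\int_{B_\vartheta}|\nabla V|^2\le C\vartheta^2$, with $C$ independent of the sequence. Fixing $\vartheta<1/2$ with $C\vartheta^2<\vartheta^{3/2}$, we obtain \eqref{small} by contradiction. \qed

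We now fix $\gamma>0$ so small that any constant or hedgehog within distance $\gamma$ of $H_0$ in $L^2(B_1)$ is a hedgehog $H_a$ with $|a|<1/4$.

\head{Lemma 4.5} {\em There are $\theta\in(0,\frac14]$ and $\eta>0$ with the following property. If $M\in\MM_0$, $\|M-H_0\|_{L^2(B_1)}\le\gamma$ and $D(M;B_1)\le\eta$, then there is $a\in B_{1/4}$ such that
\[
\|M(a+\theta\,\cdot)-H_0\|_{L^2(B_1)}\le\gamma/2,\qquad D(M(a+\theta\,\cdot);B_1)\le\tfrac12D(M;B_1).
\]}

\head{Proof} We linearize at the hedgehog.

\step1 We begin with the linear problem. In this proof, $\rho=|x|$ and $\Pi=I-\hat x\otimes\hat x$. The linearization of $\B$ at $\hat x$ is
\[
\B'w=\nabla w-\tfrac12(\dv w)\Pi+\rho^{-1}(w\otimes\hat x+\hat x\otimes w).
\]
Let $w$ be tangential, that is, $w\cdot\hat x=0$. Then $(\B'w)\hat x=\partial_\rho w+w/\rho$, and $(\B'w)\Pi$ is the traceless part of the covariant derivative of $w$ along spheres. Let $\q(w)$ be the expression \eqref{frank} with $\B'w$ in place of $\B$ and with $n=\hat x$.

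The last two terms of $\q$ define a quadratic form $S$ on the tangential fields $\phi$ of $S^2$. Bochner's identity shows that the squared $L^2$ norm of the traceless symmetric part of $\nabla\phi$ is $\frac12\|\nabla\phi\|^2-\frac12\|\phi\|^2$. Hence
\[
S(\phi)+\|\phi\|_{L^2}^2\asymp\|\phi\|_{H^1}^2.
\]
The kernel of $S$ consists of the curl-free conformal Killing fields, which are the fields $\Pi b$ with $b\in\R^3$. Let $\phi_j$ be an $L^2$-orthonormal basis of eigenfields, with eigenvalues $\mu_j\ge0$. If $\rho\,w=\sum y_j(\rho)\phi_j$, then
\begin{equation}\label{modes}
\int_{\partial B_\rho}\q(w)=\sum_j\Bigl(A\,y_j'^2+\mu_j\frac{y_j^2}{\rho^2}\Bigr).
\end{equation}
The solutions of $\q(w)=0$ are the translation modes $\Pi b/\rho$.

Put $U_s=\{s<\rho<1/2\}$. By \eqref{modes}, for $0<s\le1/4$ and tangential $w$,
\begin{equation}\label{korn}
\|w\|_{H^1(U_s)}\le C_s\bigl(\|\B'w\|_{L^2(U_s)}+|\pi w|\bigr),
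\end{equation}
where $\pi$ is the $L^2(U_{1/4})$-projection onto the translation modes.

For $\mu_j>0$, define $\beta_j>1$ by $A\beta_j(\beta_j-1)=\mu_j$, and let $\beta=\min\beta_j>1$. Whenever the left-hand side is finite, integration by parts gives
\begin{equation}\label{oned}
\int_0^r\Bigl(Ay'^2+\mu_j\frac{y^2}{\rho^2}\Bigr)d\rho=A\beta_j\frac{y(r)^2}r+A\int_0^r\Bigl(y'-\beta_j\frac y\rho\Bigr)^2d\rho .
\end{equation}
We fix $\theta\le1/4$ with $(2\theta)^{2\beta-1}\le\theta/4$.

\step2 Suppose that no $\eta$ works for this $\theta$, and take counterexamples $M_k$ with $D_k=D(M_k;B_1)\to0$. By Lemmas 4.2--4.4, a subsequence converges to some $H_a$ with $|a|<1/4$, in $H^1_\loc$ and locally uniformly away from $a$. We move $a$ to the origin, so that the maps are defined on $B_{3/4}$.

The first inequality of the lemma holds at this centre for large $k$. The second is trivial if $D_k=0$, so we assume $D_k>0$. Let $\m$ be a weak limit on $B_{3/4}$ of the measures $D_k^{-1}\D(M_k,\nabla M_k)\,dx$. Its mass is at most $1$. We reach a contradiction once we show that
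\begin{equation}\label{goal}
\m(\overline B_\theta)\le(2\theta)^{2\beta-1}.
\end{equation}

On each $U_s$ and for large $k$, write $M_k=n_k\otimes n_k+\nu_k$, with $n_k\to\hat x$ and $d_k\to0$ uniformly. Let $a_k\in\overline B_{1/8}$ minimize $a\mapsto\|n_k-n_a\|_{L^2(U_{1/4})}$, and put $w_k=n_k-n_{a_k}$. Then $a_k\to0$, and the optimality of $a_k$ gives $|\pi w_k|=o(\|w_k\|_{L^2(U_{1/4})})$.

Since $\B(n_{a_k})=0$ and $w_k\cdot n_{a_k}=-|w_k|^2/2$, we have on $U_s$
\[
|\B(n_k)-\B'w_k|+|w_k\cdot\hat x|+|\nabla(w_k\cdot\hat x)|\le o(1)\,(|w_k|+|\nabla w_k|).
\]
We apply \eqref{korn} to $\Pi w_k$, absorb the errors, and use \eqref{equiv}. This gives $\|w_k\|_{H^1(U_s)}^2\le C_sD_k$. A diagonal subsequence of $w_k/\sqrt{D_k}$ therefore converges weakly in each $H^1(U_s)$ to a tangential field $w$.

Next, $1\le C(|\nabla n_k|^2+|\nabla w_k|^2)$ on $U_s$, so \eqref{equiv} yields $\int_{U_s}d_k\le C_sD_k$. Consequently,
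\begin{equation}\label{nu}
\|\nu_k\|^2_{L^2(U_s)}=o(D_k),\qquad\nu_k/\sqrt{D_k}\to0\ \text{ weakly in }H^1(U_s).
\end{equation}

Write $\nabla M_k=h_k+\tilde p_k$, where $h_k\in\mathcal H_{n_k}$ has coefficient $\sigma=\frac12\dv n_k$. Then $\tilde p_k$ has the entries $\B(n_k)_{il}(n_k)_j+(n_k)_i\B(n_k)_{jl}+(\nu_k)_{ij,l}$. The vector $h_k$ lies in the kernel of $\D(n_k\otimes n_k,\cdot)$. So the mixed term of $\D(M_k,h_k+\tilde p_k)$ is $O(d_k|h_k||\tilde p_k|)$, which by \eqref{equiv} is at most $C\sqrt{d_k}\,\D(M_k,\nabla M_k)$. Since $\D(M_k,h_k)\ge0$, we get
\[
\D(M_k,\tilde p_k)\le(1+o(1))\,\D(M_k,\nabla M_k).
\]
Weak lower semicontinuity and \eqref{nu} now give
\begin{equation}\label{lsc}
\q(w)\,dx\le\m\quad\text{on }B_{1/2}\setminus\{0\}.
\end{equation}

\step3 Let $y_j$ be the coefficients of $w$. We claim that, for almost every $r<1/2$,
\begin{equation}\label{upper}
\m(B_r)\le\sum_{\mu_j>0}A\beta_j\,\frac{y_j(r)^2}r .
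\end{equation}
Along a further subsequence, $D_k^{-1}(\D(M_k,\nabla M_k)+|\nabla w_k|^2)\,dx$ converges locally in $B_{1/2}\setminus\{0\}$ to a measure $\m'$. Fix $r$ with $\m'(\partial B_r)=0$.

Replacing $a_k$ by $a_k+\sqrt{D_k}\,b$ adds $\Pi b/\rho$ to $w$. This changes neither \eqref{upper} nor the property $\m'(\partial B_r)=0$. So we may assume that $y_j(r)=0$ whenever $\mu_j=0$.

Let $\tilde w$ equal $w$ outside $B_r$, and let it have the coefficients $y_j(r)(\rho/r)^{\beta_j}$ inside. By \eqref{oned}, $\int_{B_r}\q(\tilde w)$ is the right-hand side of \eqref{upper}, which is finite by \eqref{lsc} and \eqref{oned}. Moreover, $\tilde w\in H^1(B_{1/2})$. It can be approximated in $H^1$ by smooth tangential fields $v$ that vanish near $0$.

Fix such a $v$ and a small $h>0$. Let $\zeta$ be a cutoff function between $B_r$ and $B_{r+h}$, and let $\zeta_1$ be one between $B_{r+h}$ and $B_{r+2h}$. With $u_k=\zeta\sqrt{D_k}\,v+(1-\zeta)w_k$, define
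\[
\widehat M_k=\hat n_k\otimes\hat n_k,\quad\hat n_k=\frac{n_{a_k}+u_k}{|n_{a_k}+u_k|}\quad\text{in }B_{r+h},\qquad
\widehat M_k=n_k\otimes n_k+(1-\zeta_1)\nu_k\quad\text{outside}.
\]
For large $k$, this map takes values in $\K$ and equals $M_k$ outside $B_{r+2h}$. We estimate its density in three regions.
\begin{itemize}
\item In $B_r$, the map equals $H_{a_k}$ near the origin, and $D(\widehat M_k;B_r)/D_k\to\int_{B_r}\q(v)$.
\item In $B_{r+h}\setminus B_r$, the density is at most $C(|u_k|^2+|\nabla u_k|^2)$.
\item In $B_{r+2h}\setminus B_{r+h}$, it is at most $C\D(M_k,\nabla M_k)+Ch^{-2}|\nu_k|^2$, by \eqref{equiv}.
\end{itemize}
By minimality, $D(M_k;B_{r+2h})\le D(\widehat M_k;B_{r+2h})$. With $\Sigma_h=\overline B_{r+2h}\setminus B_r$, and using \eqref{nu}, we obtain
\[
\m(B_r)\le\int_{B_r}\q(v)+C\m'(\Sigma_h)+C\int_{\Sigma_h}\bigl(|\nabla v|^2+|v|^2+|w|^2+h^{-2}|v-w|^2\bigr).
\]
Letting $v\to\tilde w$ and then $h\to0$ proves \eqref{upper}.

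\step4 By \eqref{modes}, \eqref{oned} and \eqref{lsc}, the reverse of \eqref{upper} also holds. Therefore the last integral in \eqref{oned} vanishes for every mode with $\mu_j>0$, that is, $y_j=c_j\rho^{\beta_j}$. Hence, for almost every $r<1/2$,
\[
\m(B_r)=\sum_{\mu_j>0}A\beta_jc_j^2\,r^{2\beta_j-1}.
\]
Since $\m$ has mass at most $1$, we deduce $\m(B_r)\le(2r)^{2\beta-1}$, and \eqref{goal} follows. \qed

We can now treat the problem with potential.

\head{Proof of Theorem 2.3} We say that $M$ is \emph{$\tau$-good} if $\|M-H_0\|_{L^2(B_1)}\le\gamma$ and $D(M;B_1)\le\tau$.

\step1 For each $\tau\in(0,\eta]$ there is $\delta(\tau)>0$ with the following property. If $M\in\MM_\delta$ is $\tau$-good and $\delta\le\delta(\tau)$, then $M(a+\theta\,\cdot)$ is $\frac34\tau$-good for some $a\in B_{1/4}$.

Otherwise, take counterexamples with $\delta_k\to0$. By Lemma~4.3 and $\D\ge0$, a subsequence converges in $H^1_\loc$ to a $\tau$-good element of $\MM_0$. The point $a$ that Lemma~4.5 provides for this limit then works for large $k$, a contradiction.

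\step2 Let $M\in\MM_\delta$ be $\eta$-good, with $\delta\le\delta(\eta)$. We show that there is $x_*\in B_1$ such that $M(x_*+r\,\cdot)\to H_0$ in $H^1_\loc(\R^3)$ as $r\searrow0$.

Put $x_0=0$, $\tau_0=\eta$ and $\delta_j=\theta^{2j}\delta$. Set $\tau_{j+1}=\frac34\tau_j$ if $\delta_{j+1}\le\delta(\frac34\tau_j)$, and $\tau_{j+1}=\tau_j$ otherwise. Then $\delta_j\le\delta(\tau_j)$ for all $j$, and $\tau_j\to0$. Step~1 provides points $x_j$ with $|x_{j+1}-x_j|\le\theta^j/4$ such that $M(x_j+\theta^j\,\cdot)$ is $\tau_j$-good. These points converge to some $x_*$ with $|x_*-x_j|\le\theta^j/3$. Consequently,
\[
r^{-1}D(M;B_r(x_*))\to0\quad\text{as }r\searrow0.
\]

By Lemmas 4.2 and 4.3, every sequence $r_i\to0$ has a subsequence along which $M(x_*+r_i\,\cdot)$ converges in $H^1_\loc(\R^3)$ to a constant or a hedgehog $M_\infty$. Given $\rho>0$, choose $j=j(i)$ with $\theta^j/r_i\in(\theta\rho,\rho]$. In the limit, we find a ball $B_{\rho'}(y)\subset B_{2\rho}$ with $\|M_\infty(y+\rho'\,\cdot)-H_0\|_{L^2(B_1)}\le\gamma$. By the choice of $\gamma$, the limit $M_\infty$ is a hedgehog centred in $B_{2\rho}$. As $\rho$ is arbitrary, $M_\infty=H_0$.

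\step3 Suppose that the theorem fails. Then there are data $Q_{\Gamma,k}\to Q^*$ in $C^1(S^2)$ with values in $\mathcal Q$, each of which admits arbitrarily small radii with a minimizer violating \eqref{tangent} at every point. Choose such radii $R_k$, with minimizers $Q_k$, so that $\delta_k=R_k^2/L_4$ satisfies
\[
\delta_k\bigl(1+\max\psi(Q_{\Gamma,k})\bigr)\to0.
\]
The maps $M_k=Q_k(R_k\,\cdot)+I/3$ belong to $\MM_{\delta_k}$. We compare them in $B_1$ with $Q_{\Gamma,k}(\hat x)+I/3$, which converges to $H_0$ in $H^1(B_1)$. This shows that $M_k$ is bounded in $H^1(B_1)$ and that $D(M_k;B_1)\to0$.

By Lemmas 4.2 and 4.3, every weak limit of $M_k$ is a constant or a hedgehog. It has the trace of $H_0$, so it equals $H_0$. Thus $M_k$ is $\eta$-good for large $k$, and Step~2 yields a point at which \eqref{tangent} holds. This is a contradiction.

Finally, $Q^*$ is not constant and $\lambda_{\min}(Q^*)\equiv-1/3$. So \eqref{tangent} implies the last two assertions of the theorem. \qed

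\end{document}
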